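# Exact Avalanche Exponent of Self-Organizing Eulerian Walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalanches of cyclicity in the Eulerian walkers model on the $L\times L$ square lattice are studied analytically. For clockwise turns we prove that the probability that an avalanche lasts at least $m$ steps, or visits at least $m$ sites, is of order $m^{-5/8}$, uniformly for $1\le m\le cL^2$. For every other order of turns we prove the same law up to powers of $\log m$. All versions of the model therefore have the exponents $\tau_l=\tau_s=13/8$, in place of the numerical estimate $1.75$.

---

Self-organized criticality [1] shows itself through power laws for avalanches, but their exponents are seldom known exactly. One of the simplest systems of this kind is the Eulerian walkers, or rotor-router, model [2]. Shcherbakov, Papoyan and Povolotsky [3] introduced its avalanches of cyclicity and measured $\tau_l=\tau_s=1.75\pm0.1$ for two orders of turning the arrows. Povolotsky, Priezzhev and Shcherbakov [4] described the structure of clockwise avalanches and obtained $\tau=2$ for the *first* avalanche of a particle by a scaling argument. They left the exponent of an arbitrary avalanche open, because successive avalanches are correlated. The recent theorem of Bou-Rabee and Peres [5] concerns a walker among independent random arrows, not the critical state.

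In this letter we prove that the exponent equals $13/8$ for both orders. We bypass the correlations by counting states, which reduces the problem to the geometry of two-component spanning forests.

Let $V=\{1,\dots,L\}^2$ with $L$ large, and regard $V^c=\mathbb Z^2\setminus V$ as the sink. Each site of $V$ carries an arrow to a neighbor, and a cyclic order of the four directions is fixed. A particle is dropped at a uniformly random site $x$ and moves as follows:

**i)** the arrow at its position advances to the next direction;

**ii)** the particle steps along that arrow;

**iii)** on reaching the sink, the particle is removed.

The recurrent configurations form the set $\mathcal T$ of spanning trees rooted at the sink, and the stationary measure on them is uniform [2,6]. Below, $\mathsf E$ averages over $x$ and a uniform $T\in\mathcal T$, and $\gamma$ is the path of $T$ from $x$ to the sink.

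Call a moment a *tree time* if the particle is in $V$ and the arrows contain no loop. An *avalanche* is a maximal run of moments at which there is a loop. Its duration $l$ is the number of these moments, and its size $s$ is the number of distinct sites occupied during them. Let $N(m)$ be the expected number of avalanches with $l\ge m$ per particle. By the ergodic theorem, their frequency in a long run is $P(l\ge m)=N(m)/N(1)$. As in [3], $\tau-1$ is the exponent of the integrated distribution.

The symbols $\lesssim$ and $\asymp$ hide absolute constants, and $c,K$ denote positive constants. We write $B(v,r)$ for the Euclidean lattice ball and $\partial B(v,r)$ for its outer boundary. A bond is *inner* for a ball if it has an end in the ball, and *outer* otherwise.

**Theorem 1.** *For clockwise turns and $1\le m\le cL^2$,*
$$N(m)\asymp L^{5/4}m^{-5/8},\qquad P(l\ge m)\asymp P(s\ge m)\asymp m^{-5/8}.$$

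The five lemmas that prepare the proof hold for any order of turns. Call $(y,\omega)$ a *state* if $y\in V$, every loop of the arrow configuration $\omega$ contains $y$, and the arrow path from $x$ reaches $y$. The first lemma adapts the backward step used for unicycles in [6].

**Lemma 1.** *As the initial tree runs over $\mathcal T$, the particle dropped at $x$ passes through each state exactly once, and through no other pair $(y,\omega)$.*

*Proof.* A step from $y$ to $z\in V$ only redirects the arrow at $y$ to $z$, so it takes states to states. A state $(z,\omega)$ has a predecessor at $y$ precisely when $y$ points to $z$, every loop contains $y$, and the path from $x$ reaches $y$.

If $\omega$ has a loop, the only such $y$ is the site before $z$ on the loop. If $\omega$ is a tree and $z\ne x$, it is the site before $z$ on the path from $x$. If $\omega$ is a tree and $z=x$, there is none. Every trajectory ends in the sink, so the states split into disjoint trajectories starting at the pairs $(x,T)$. ∎

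Erasing the arrow at $y$ leaves a spanning forest $F$ with two components, like those describing sandpile waves [7]. One component contains the sink. The other has a set of sites $C$ that contains $x$ and $y$. Thus a state is a forest $F$ with $x\in C$, a site $y\in C$, and a direction at $y$.

Let $\mu_x$ give weight $1/|\mathcal T|$ to each such forest, and let $\mu$ be its average over $x$. By Lemma 1, expected numbers of moments of any kind are integrals against $\mu$. The matrix-tree theorem gives
$$\mu_x(v\in C)=g(x,v)\lesssim\log\Big(2+\frac{L}{1+|x-v|}\Big),\tag{1}$$
where $g$ is the inverse Dirichlet Laplacian of $V$.

Tree times are the states whose arrow at $y$ leaves $C$, or equivalently the pairs $(T,y)$ with $y\in\gamma$. If $\partial C$ denotes the set of bonds leaving $C$, the expected number of tree times is therefore
$$\mathsf E|\gamma|=\int|\partial C|\,d\mu.\tag{2}$$

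**Lemma 2.** *The set $C$ is constant throughout an avalanche and at the tree time preceding it. No site is occupied more than four times in one avalanche, so $s\le l\le4s$.*

*Proof.* A step to $z\in C$ leaves $C$ unchanged and produces a loop. It adds $yz$ to $F$ and deletes the first bond of the path from $z$ to $y$. A step to $z\notin C$ produces a tree.

Now consider the graph induced on $C$, with arrows skipping the bonds of $\partial C$. When the avalanche begins, there is exactly one loop and the particle is on it. From such a position the particle performs an Euler tour in which every arrow makes one full turn ([2]; [6], Lemma 4.9). The avalanche follows this tour and ends at the first skip. ∎

We use the following known facts.

- **Wilson's algorithm** [8]. A uniform rooted forest can be built by adding loop-erased random walks, each stopped on hitting the part already built.
- **Monotonicity** [9,10]. Identifying vertices can only raise the probability of a decreasing event for the uniform spanning tree.
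- **The Harnack and Beurling estimates** [11]. We need the latter in this form: a walk from $B(v,r)$ hits a given connected set joining $B(v,r)$ to $B(v,2r)^c$, before leaving $B(v,2r)$, with probability at least $c$.
- **Loop-erased walk estimates** [12–15]. Let $\mathrm{Es}(r,n)$ be the probability that a walk from $0$ to $\partial B(0,n)$ avoids the part of an independent loop-erased walk from $0$ to $\partial B(0,n)$ after its last visit to $B(0,r)$. Then
$$\mathrm{Es}(r,n)\asymp(r/n)^{3/4},\qquad \mathsf E|\gamma|\gtrsim L^{5/4}.\tag{3}$$

The first relation in (3) combines three published estimates. Let $M_n$ be the length of the loop-erased walk and $\mathrm{Es}(n)$ the probability of avoiding all of it. Then $\mathsf EM_n\asymp n^{5/4}$ [15], $\mathsf EM_n\asymp n^2\mathrm{Es}(n)$, and $\mathrm{Es}(n)\asymp\mathrm{Es}(r)\mathrm{Es}(r,n)$ [13,14]. The second relation follows from [14], Theorem 1.2.

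The next lemma uses Schramm's device of successively finer grids [16]. In a forest on $D$ rooted at $D^c$, a *bush* is a component of the restriction to $D$. Its *root* is the site of $D^c$ to which it is attached.

**Lemma 3.** *Take the uniform forest on a finite set $D$, rooted at $D^c$, and let $A\subset D^c$.*

*(a) Suppose that $A$ misses $B(v,2r)$ and that every site of $D^c\cap B(v,2r)$ is joined within $D^c$ to $B(v,2r)^c$. The probability that a bush rooted in $A$ meets $B(v,r)$ is*
$$\lesssim\max_{p\in\partial B(v,2r)}\mathsf P_p(\text{the walk first enters }D^c\text{ in }A).$$

*(b) Suppose that $D\subset V$, $D^c$ is connected and $R\ge10$. The expected number of bushes rooted in $A$ that extend farther than $R$ from their roots is*
$$\lesssim R^{-2}\,\#\{v\in V:\operatorname{dist}(v,A)\le2R\}.$$

*Proof.* Put $\delta_k=\lceil2^{-k}r\rceil$ and $r_k=r(1+2^{-k/2}/2)$. At stage $k=0,1,\dots$ of Wilson's algorithm, start walks from the $O(4^k)$ sites of $\delta_k\mathbb Z^2\cap B(v,r_k)$. Finish with the first stage at which $\delta_k=1$.

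To leave $B(v,2r)$, a walk of stage $k\ge1$ must cross an annulus of width $\asymp2^{k/2}\delta_{k-1}$. Every site there is within $O(\delta_{k-1})$ of a connected absorbing set that reaches $B(v,2r)^c$. By Beurling's estimate the crossing has probability $\lesssim\exp(-c2^{k/2})$. Hence the expected total number of walks that leave $B(v,2r)$ is bounded.

Each bush that meets $B(v,r)$ and has its root outside $B(v,2r)$ is created by such a walk. The strong Markov property gives (a).

A bush counted in (b) has a site $u$ at distance between $R$ and $R+1$ from its root. For each of the $\gtrsim R^2$ sites $v\in V\cap B(u,R/4)$, it meets $B(v,R/4)$ and is rooted outside $B(v,R/2)$. Summing over $v$ gives (b). ∎

**Lemma 4.** *Take the uniform spanning tree of a finite graph in which the sites of $B(v,n)$ have exactly their four lattice bonds; sites outside the ball may be glued together. Given the outer bonds of the tree, the probability that its inner bonds, viewed in $\mathbb Z^2$, fail to connect $B(v,r)$ is $\lesssim(r/n)^{3/4}$ for $1\le r\le n$.*

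*Proof.* We may assume $n\ge16r$. The event is decreasing, so it suffices to treat the forest on $B(v,n)$ rooted at $\partial B(v,n)$.

Generate the path $\eta$ from $v$ first. The event requires a path from $B(v,r)$ that reaches the boundary without meeting $\eta$. By Lemma 3(a), this has probability at most a constant times the maximal probability that a walk from $p\in\partial B(v,2r)$ avoids $\eta$.

Keep only the part of $\eta$ after its last visit to $B(v,8r)$, and move $p$ to $v$ by Harnack's inequality. The average over $\eta$ is then $\lesssim\mathrm{Es}(8r,n)$, and (3) applies. ∎

Put $d=\min(|x-v|,\operatorname{dist}(v,V^c))$, and let $a_x(v,r)$ be the probability, given $x$, that $\gamma$ meets $B(v,r)$. Let $O(v,r)$ be the event that $B(v,r)\cup\partial B(v,r)$ meets both $C$ and $C^c$. This event is determined by $x$ and the outer bonds of $F$. Sums over $v$ and $x$ run over $V$.

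**Lemma 5.** *For all $r\ge1$,*
$$\sum_va_x(v,r)\lesssim L^{5/4}r^{3/4},\tag{4}$$
$$\sum_v\mu\big(O(v,r),\ \operatorname{diam}C\ge r/10\big)\lesssim L^{5/4}r^{3/4},\qquad \sum_v\mu(O(v,r))\lesssim L^{5/4}r^{3/4}\log 2r.\tag{5}$$
*There is $\varepsilon>0$ such that, for $1\le r\le\varepsilon L/2$,*
$$L^{-2}\sum_x\sum_{v:\,d>\varepsilon L}a_x(v,r)\gtrsim L^{5/4}r^{3/4},\tag{6}$$
$$\sum_v\mu\big(v\in C,\ \operatorname{dist}(v,C^c)\le3r\big)\gtrsim L^{5/4}r^{3/4}.\tag{7}$$

*Proof.* We first show that
$$a_x(v,r)\lesssim(r/n)^{3/4}a_x(v,n),\qquad1\le r\le n\le d.\tag{8}$$
We may assume $n\ge10r$. Identify each face with its lower left corner. The dual of $T$ is a uniform spanning tree of the grid of faces.

If $\gamma$ uses a bond, the dual path between the two faces beside that bond, closed across it, surrounds $x$. So if $\gamma$ meets $B(v,r)$, the inner dual bonds of $B(v,n-3)$ fail to connect the dual ball $B(v,r+2)$. Moreover, $x$ is then not joined to the sink by tree bonds that avoid crossing these inner bonds. This last event is determined by the outer dual bonds and forces $\gamma$ to meet $B(v,n)$. Lemma 4 gives (8).

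Taking $n=d$ and summing proves (4); in particular $\mathsf E|\gamma|\lesssim L^{5/4}$. The same bound shows that sites with $d\le\varepsilon L$ contribute $\lesssim\varepsilon^{1/4}L^{5/4}$ to $\mathsf E|\gamma|$. By (3) this is less than half of the total when $\varepsilon$ is small. Now (8), with radii $1$ and $r$, gives (6).

To prove (5), note that $\mu_x/g(x,x)$ is the law of the uniform forest on $V\setminus\{x\}$. Lemma 3(a) with $A=\{x\}$ and (1) give
$$\mu_x(C\text{ meets }B(v,n))\lesssim\log(2+L/|x-v|),\qquad n\le|x-v|/4.\tag{9}$$
The event $O(v,r)$ disconnects $B(v,r+1)$. When $d\ge100r$, apply Lemma 4 to $B(v,d/8)$ and then use (9). When $d<100r$, use (9) alone. In both cases, for $|x-v|\ge10r$,
$$\mu_x(O(v,r))\lesssim(r/d)^{3/4}\log(2+L/|x-v|).$$
Summed over $v$ and averaged over $x$, this is $\lesssim L^{5/4}r^{3/4}$.

There remain $O(\min(r,L)^2)$ sites $v$ near $x$. Cover the circle of radius $r/20$ about $x$ by boundedly many small balls. Then (9) gives $\mu_x(\operatorname{diam}C\ge r/10)\lesssim\log(2+L/r)$. The whole mass of $\mu_x$ is $\lesssim\log L$. These two bounds give the two parts of (5).

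For (7), take $v$ with $d>\varepsilon L$. Condition on the outer bonds $\sigma$ of $T$ for $B(v,2r)$. Contract the present outer bonds, delete the absent ones, and let $g_\sigma$ be the inverse Dirichlet Laplacian of the resulting graph.

Since $\gamma$ is a loop-erased walk on this graph and $g_\sigma(u,v)\ge c$ for $u\in B(v,r)$, it meets $B(v,r)$ with conditional probability $\lesssim g_\sigma(x,v)$. By the matrix-tree theorem, $g_\sigma(x,v)$ times the number of trees extending $\sigma$ counts the forests extending $\sigma$ with $x,v\in C$. In each of these forests the sink component reaches $\partial B(v,2r)$, because $\sigma$ extends to a tree. Summing over $\sigma$,
$$a_x(v,r)\lesssim\mu_x\big(v\in C,\ \operatorname{dist}(v,C^c)\le3r\big),$$
and (6) gives (7). ∎

*Proof of Theorem 1.* Let $D$ be the set of unit squares with all four corners in $C$. Since $C^c$ is connected, these are the bounded faces of the graph induced on $C$, and $D^c$ is connected. Given $C$, the tree on $C$ is uniform. Its dual is therefore the uniform forest on $D$ rooted at $D^c$.

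An avalanche starts when the arrow at some $y\in C$ turns from $w\notin C$ to $z\in C$. Let $u$ be the fourth corner of the square $wyzu$. This square lies outside $D$, on the left of the step $yz$. So the loop just closed is clockwise and encloses exactly the bush attached across $yz$. Let $A_1$ be the number of squares in that bush, with $A_1=0$ if $yz$ is a tree bond.

A clockwise loop is reversed by the walk, with all other arrows restored ([4], Proposition 1; [6], Corollary 4.11). This takes $4A_1$ steps ([4], Eq. (11)) and returns the particle to $z$. The forest is then the same as before, and the next step goes to $u$.

If $u\notin C$, the avalanche ends. Otherwise the same process runs for the bush attached across $zu$, with $A_2$ squares, after which the particle steps from $u$ to $w$. Thus
$$l=4A_1+1\quad\text{or}\quad l=4(A_1+A_2)+2.$$

Conversely, every bond of $C$ with a square of $D^c$ on its left plays the role of $yz$ or $zu$ exactly once. So each bush belongs to exactly one avalanche. If $n(j)$ is the $\mu$-integral of the number of bushes with at least $j$ squares, then
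$$N(8j)\le n(j)\le2N(j).\tag{10}$$

For large $j$, such a bush extends farther than $R=\sqrt j/3$ from its root, which forces $\operatorname{diam}C\ge R-2$. A root square has corners in both $C$ and $C^c$. Lemma 3(b) and (5) give
$$n(j)\lesssim R^{-2}L^{5/4}R^{3/4}\asymp L^{5/4}j^{-5/8}.\tag{11}$$
For bounded $j$ this follows from (2) and (4).

For the lower bound, take $r$ larger than a constant and at most $\varepsilon L/2$. Only $O(|\partial C|)$ sites of $C$ fail to label a square of $D$. Hence (7) remains true with $v\in D$ in place of $v\in C$.

By Beurling's estimate, the bush of each such $v$ is rooted within distance $6r$ of $v$ with conditional probability at least $c$. A bush with $A$ squares has at most $\min(A,Kr^2)$ squares that close to its root. Therefore
$$\sum_{j\le Kr^2}n(j)\gtrsim L^{5/4}r^{3/4}.$$
By (11), the terms with $j\le\theta r^2$ give at most half of this lower bound if $\theta$ is a small constant. As $n$ is nonincreasing, $n(\lceil\theta r^2\rceil)\gtrsim L^{5/4}r^{-5/4}$.

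With (10) and monotonicity, this proves the estimate for $N(m)$. Dividing by $N(1)$ and using Lemma 2 completes the proof. ∎

For a large fixed $K$, it follows that the bin $[m,Km)$ has probability $\asymp m^{-5/8}$. Also $L^{5/4}P(s\ge yL^2)\asymp y^{-5/8}$ for $L^{-2}\le y\le c$, and this probability vanishes for $y>1$. The exponents in the finite-size scaling form of [3] must therefore be $\nu_s=2$ and $\beta_s=5/4$.

We now turn to the modified model of [3], with the order up, down, left, right. Every cyclic order is carried to this one or to the clockwise one by a symmetry of the square. The loop reversal used above is no longer available, so a different argument is needed.

**Theorem 2.** *For the modified order there is $K$ such that, for $1\le m\le L^2/(\log L)^K$, each of*
$$L^{-5/4}m^{5/8}N(m),\qquad m^{5/8}P(l\ge m),\qquad m^{5/8}P(s\ge m)$$
*lies between $K^{-1}\log^{-K}(2+m)$ and $K\log^K(2+m)$.*

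Fix $v$ and a radius $R$ larger than a constant. Put $\lambda=\log^2R$, $\delta=\lceil R/\lambda\rceil$ and $M=\delta\mathbb Z^2\cap B(v,R)$, so that $|M|\lesssim\lambda^2$. We use the following notation.

- For $y\in C$, $\eta_y$ is the path of $F$ from $y$ to $x$.
- $S$ is the union of $\{x\}$ and the paths $\eta_p$ with $p\in M\cap C$.
- A *segment* is a maximal set of sites of $S$ that lie on the same paths $\eta_p$, $p\in M\cap C$. It is itself a path.
- $u(y)$ is the first site of $S$ on $\eta_y$, and $b(y)$ is the end of its segment farthest along the tree from $x$.
- For $q\in C$ and any $p$, $\beta_{pq}$ is the part of the path from $p$ to its root ($x$ or the sink) before it meets $\eta_q\cup V^c$.

For disjoint sets $A,A'$ put
$$\Phi(A,A')=\sum_{z\in A\cap B(v,R/2)}\ \sum_{y\sim z}\mathsf P_y\big(\text{the walk hits }A'\cup B(v,R)^c\text{ before }A\big).$$
Call $F$ *good* if the following three conditions hold.

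(G1) For $y\in C\cap B(v,R/2)$, the path from $y$ to $u(y)$ has diameter less than $R/100$.

(G2) Every segment meeting $B(v,R/2)$ has diameter less than $R/100$.

(G3) $\Phi(\eta_q,\beta_{pq})+\Phi(\beta_{pq},\eta_q)\le\lambda^2$ for all $p,q\in B(v,R)$ with $q\in C$.

**Lemma 6.** *Given $x$ and the outer bonds of $F$ for $B(v,R)$, the forest is good with probability at least $1-R^{-10}$.*

*Proof.* Use Wilson's algorithm on the graph obtained by contracting and deleting the outer bonds. Its walks are simple random walks inside the ball. Each condition involves only polynomially many choices of sites, so a bound $R^Ke^{-c\lambda}$ for each choice suffices.

For (G1), start the walks from $M$ first. To violate the condition, the walk from $y$ must exit the balls $B(y,10j\delta)$ for all $j\le c\lambda$. At each exit it is within $\delta$ of an absorbing path or of the sink. Unless the root $x$ is within $O(\delta)$, which happens for boundedly many $j$, it is absorbed before the next exit with probability at least $c$.

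If (G2) fails, some segment contains a path in $B(v,3R/4)$ of diameter at least $R/100$. Let $w$ be its end farthest along the tree from $x$, and delete its first bond $wz$. In the resulting forest, rooted at $x$, $w$ and the sink, the path from $z$ attains diameter at least $R/100-1$ before meeting any path from $M$.

The argument for (G1) bounds the fraction of such forests by $Ke^{-c\lambda}$. The ratio of the number of three-root forests to the number of two-root forests is an effective resistance. It is at most the number of inner bonds, which is $O(R^2)$.

For (G3), generate $\eta_q$ and then $\beta_{pq}$. For dyadic $r\le R/100$, let $n_r$ count the sites of $B(v,3R/4)$ within distance $r$ of both paths. If $\operatorname{diam}\eta_q\le8r$, then $n_r\lesssim r^2$. Otherwise, whenever the walk from $p$ is in $B(v,4R/5)$ within $2r$ of $\eta_q$, it hits $\eta_q$ before moving distance $4r$ with probability at least $c$. So $n_r\lesssim\lambda r^2$, except with probability $Ke^{-c\lambda}$.

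The quantity $\Phi(A,A')$ is at most the effective conductance between $A\cap B(v,R/2)$ and $A'\cup B(v,R)^c$. Let $d_1,d_2$ be the distances to these two sets. The Dirichlet principle, with test function $d_1/(d_1+d_2)$, bounds both terms of (G3) by a constant times
$$\sum_{u\in B(v,R+1)}(d_1(u)+d_2(u))^{-2}\lesssim1+\sum_rn_r/r^2\lesssim\lambda\log R.$$
For large $R$ their sum is at most $\lambda^2$. ∎

*Proof of the upper bound in Theorem 2.* Call a step from $y$ to $z\in C$ *marked* if $z\in S$ and $z$ is not in the segment of $u(y)$.

An unmarked step within $C$ preserves the value of $b$ at the particle. Indeed, if $z\notin S$, then $S$ is unchanged and $z$ is attached to it at $u(y)$. If $z$ is in the segment of $u(y)$, the step only replaces the piece of that segment between $z$ and $u(y)$ by another path.

Consider an avalanche that starts from a tree time in $B(v,R/8)$ and leaves $B(v,R/4)$. It begins next to $C^c$, so $O(v,R)$ holds throughout. In a good forest, (G1) and (G2) keep the particle within $R/50$ of $b$. Hence, by the time it leaves $B(v,R/4)$, the particle has either met a forest that is not good or made a marked step from a good one.

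By Lemmas 1 and 6, the expected number of occurrences of the first kind is $\lesssim R^{-8}\mu(O(v,R))$.

For a marked step $yz$, there is $q\in M\cap C$ such that $\eta_q$ contains exactly one of $z$ and $u(y)$. The other lies on $\beta_{pq}$ for some $p\in M\cap C$. Condition on the outer bonds, $\eta_q$ and $\beta_{pq}$, and run Wilson's walk from $y$. The expected number of such pairs $(y,z)$ with $z\in B(v,R/2)$ is at most the left side of (G3).

A forest and a pair $(y,z)$ determine the state. So the expected number of occurrences of the second kind is $\lesssim|M|^2\lambda^2\mu(O(v,R))$.

By Lemma 2, an avalanche with $l\ge KR^2$ leaves every ball of radius $R/4$. For $R\le L$, its starting site lies in $\gtrsim R^2$ of the balls $B(v,R/8)$. Summing over $v$ and using (5),
$$N(KR^2)\lesssim R^{-2}\lambda^6L^{5/4}R^{3/4}\log R.$$
Together with $N(1)\le\mathsf E|\gamma|$ and $l\le4L^2$, this gives
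$$N(m)\lesssim L^{5/4}m^{-5/8}\log^{13}(2+m)\quad\text{for all }m.\tag{12}$$
∎

*Proof of the lower bound in Theorem 2.* Let $R\le\varepsilon L$ be large. In this proof we count only sites $v$ with $d>\varepsilon L$.

Given $\gamma$, the rest of $T$ is a uniform forest on $V\setminus\gamma$. Call a bush of this forest with root $y\in\gamma\cap V$ a *side tree*, and call it *small* if it lies in $B(y,R/4)$.

Take $r=R/K_1$. By (6), (4) and Beurling's estimate, the expected number of sites $v\notin\gamma$ whose path joins $\gamma$ within $B(v,2r)$ is $\gtrsim L^{5/4}r^{3/4}$. Each side tree contains $O(r^2)$ such sites. By Lemma 3(b) and (4), the expected number of side trees that are not small is $\lesssim(L/R)^{5/4}$. They account for $\lesssim K_1^{-5/4}L^{5/4}r^{3/4}$ sites.

Fix $K_1$ large. The expected number of counted sites in small side trees is then $\gtrsim L^{5/4}R^{3/4}$.

Call a side tree attached by the bond $yz$ *special* if the direction from $y$ to $z$ immediately follows the direction of the arrow of $T$ at $y$. The symmetries of the square act transitively on ordered pairs of perpendicular directions, and also on ordered pairs of opposite directions. The modified order contains two pairs of each kind. So special small side trees carry at least a quarter of the last expectation.

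For $v\in C$, let $\kappa(v,F)$ count the bonds $yw$ with $y\in\eta_v\cap B(v,R/4)$ and $w\notin C$. Let $k(v,F)\le\kappa(v,F)$ count those for which $v$ lies in a special small side tree at $y$ in the tree $T=F+yw$. Set both to zero when $v\notin C$.

The pair $(T,v)$ determines $y$, since $y$ is where the path from $v$ joins $\gamma$. Hence the preceding estimate and (4) give
$$\sum_v\int k\,d\mu\gtrsim L^{5/4}R^{3/4},\qquad\sum_v\int\kappa\,d\mu\lesssim L^{5/4}R^{3/4}.$$

For a bond $yw$ counted by $\kappa$, condition on $\eta_v$ and the path from $w$ to the sink. By Wilson's algorithm the conditional mean of $\kappa$ is at most $\Phi(\eta_v,\beta_{wv})$. Also $\kappa\lesssim R^2$, and $\kappa\ge1$ implies $O(v,R)$. Thus (G3) and Lemma 6 give
$$\int\kappa^2d\mu\le\lambda^2\int\kappa\,d\mu+KR^{-6}\mu(O(v,R)).$$
By (5) and the Cauchy–Schwarz inequality,
$$\sum_v\mu(k(v,F)\ge1)\gtrsim\lambda^{-2}L^{5/4}R^{3/4}.\tag{13}$$

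Consider a moment $t$ at which the particle is at $v$ and $k(v,F)\ge1$. Let $U$ be the corresponding side tree, attached by $yz$, and let $w\notin C$ be the corresponding neighbor of $y$.

The arrow at any previously visited site other than $v$ points to where the particle went after its last visit there. Therefore all visited sites belong to $C$, and every site of the path from $x$ to $v$ has been visited. Let $t'<t$ be the last visit to $y$. From a site visited after $t'$, the arrow path reaches $v$ without passing through $y$. So the particle has stayed in $U$ during $(t',t]$.

At time $t'$ the arrow at $y$ turned to $z$. Since $U$ is special, it had pointed to $w$. The path from $w$ to the sink consists of unvisited sites, so it was already present at time $t'$. Hence $t'$ was a tree time.

By Lemma 2, $t$ is either a tree time or one of the first $4|U|\le KR^2$ moments of an avalanche. Lemma 1 and (13) now give
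$$\mathsf E|\gamma|+\sum_{j\le KR^2}N(j)\gtrsim\frac{L^{5/4}R^{3/4}}{\log^4R}.\tag{14}$$

Given $m$, choose $R=K_2\sqrt m\,\log^{K_2}(2+m)$ with a large constant $K_2$. In the stated range of $m$ we have $R\le\varepsilon L$. By (12), $\mathsf E|\gamma|$ and the terms with $j\le m$ give at most half of the lower bound in (14). Since $N$ is nonincreasing,
$$N(m)\gtrsim L^{5/4}R^{-5/4}\log^{-4}R.$$
This is the required bound. In particular $N(1)\asymp L^{5/4}$, and Lemma 2 gives the statements about $l$ and $s$. ∎

In conclusion, the avalanches of cyclicity on the square lattice have the exponents
$$\tau_l=\tau_s=13/8$$
for every order of turns. This establishes the universality proposed in [3], corrects the value of the exponent, and answers the question left open in [4].

The value has a simple interpretation. By (1) a particle makes of order $L^2$ steps, and these are shared among of order $L^{5/4}$ avalanches. The mean duration is therefore of order $L^{3/4}=(L^2)^{2-13/8}$, whereas $\tau_l=7/4$ would give $L^{1/2}$.

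The exact value lies just below the interval $1.75\pm0.1$, which was measured for $L\le400$; we have not computed the finite-size corrections. Our bounds concern the integrated distributions. They do not prove convergence of the scaling function, and the logarithms in Theorem 2 may be an artifact of the proof.

**References**

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] V. B. Priezzhev, D. Dhar, A. Dhar, and S. Krishnamurthy, Phys. Rev. Lett. **77**, 5079 (1996).

[3] R. R. Shcherbakov, Vl. V. Papoyan, and A. M. Povolotsky, Phys. Rev. E **55**, 3686 (1997); cond-mat/9609006.

[4] A. M. Povolotsky, V. B. Priezzhev, and R. R. Shcherbakov, Phys. Rev. E **58**, 5449 (1998); cond-mat/9802070.

[5] A. Bou-Rabee and Y. Peres, arXiv:2608.23545.

[6] A. E. Holroyd, L. Levine, K. Mészáros, Y. Peres, J. Propp, and D. B. Wilson, Progr. Probab. **60**, 331 (2008); arXiv:0801.3306.

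[7] E. V. Ivashkevich, D. V. Ktitarev, and V. B. Priezzhev, Physica A **209**, 347 (1994).

[8] D. B. Wilson, Proc. 28th ACM Symposium on Theory of Computing, 296 (1996).

[9] T. Feder and M. Mihail, Proc. 24th ACM Symposium on Theory of Computing, 26 (1992).

[10] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge, 2016), Chaps. 4 and 10.

[11] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Chap. 6.

[12] R. Kenyon, Acta Math. **185**, 239 (2000).

[13] R. Masson, Electron. J. Probab. **14**, 1012 (2009).

[14] M. T. Barlow and R. Masson, Ann. Probab. **38**, 2379 (2010).

[15] G. F. Lawler, Electron. Commun. Probab. **19**, no. 51 (2014). The length estimate is stated in this form in M. T. Barlow, D. A. Croydon, and T. Kumagai, arXiv:2104.03462, Eq. (1.1).

[16] O. Schramm, Israel J. Math. **118**, 221 (2000).
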